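\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}

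\title{On the linearization of viscoelastodynamics without rigidity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bene\v{s}ov\'a, Kampschulte and Kru\v{z}\'ik that frame-indifferent Kelvin--Voigt viscoelastodynamics of nonsimple materials converges to its linearization at small strains. Compactness is drawn from the viscosity, so that geometric rigidity, lower bounds on the Jacobian and generalized Korn inequalities are not needed. The argument gives weak convergence for bounded initial energies and strong convergence for convergent ones, and it also applies to time-discrete approximations.
\end{abstract}

\section{Introduction}

Consider a viscoelastic body of density $\varrho>0$ that occupies a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, and is observed during the time interval $I=[0,T]$. In the \emph{Kelvin--Voigt rheology} of nonsimple materials, its deformation $y:I\times\Omega\to\R^d$ obeys
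\begin{equation}\tag{NL}
\varrho\,\partial_{tt}y-\Div\Big(\partial_FW(\nabla y)-\delta^{2-\alpha p}\Div\partial_GP(\nabla^2y)+\partial_{\dot F}R(\nabla y,\partial_t\nabla y)\Big)=\delta f_\delta ,
\end{equation}
with $y=\id$ on $\partial\Omega$ and with given initial deformation and velocity. Here $W$ is the elastic energy density, $P$ is a second-gradient energy of growth $p>d$, and $R$ is a dissipation potential that is frame indifferent in the sense of \cite{Ant}. The small number $\delta$ is the size of the data. Writing $y=\id+\delta u_\delta$, one expects $u_\delta$ to approach the solution of
\begin{equation}\tag{L}
\varrho\,\partial_{tt}u-\Div\big(\C e(u)+\D(\Id) e(\partial_tu)\big)=f,\qquad e(u):=\sym\nabla u .
\end{equation}

The static version of this limit is due to Dal Maso, Negri and Percivale \cite{DNP}. Friedrich and Kru\v{z}\'ik \cite{FK} treated the quasi-static one, and thermal effects were added in \cite{BFK,BFKM}. The problem with inertia was settled by Bene\v{s}ov\'a, Kampschulte and Kru\v{z}\'ik \cite[Thm.~7.8]{BKK}. Their a priori bounds rest on three substantial results. The rigidity estimate of Friesecke, James and M\"uller \cite{FJM} controls the displacement. The generalized Korn inequality of Neff and Pompe \cite{Neff,Pompe} controls the velocity. Its constant depends on a lower bound for $\det\nabla y$, which is supplied by the estimate of Healey and Kr\"omer \cite{HK}.

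Our aim is to prove the theorem without any of the three. This is achieved by deriving the bounds in a different order. Because of the boundary condition, $\nabla y-\Id$ has mean zero, so the second-gradient energy alone makes it uniformly small. The viscous coefficients are then uniformly close to constants, and the classical Korn inequality bounds $\nabla\partial_tu_\delta$. Integration in time bounds $\nabla u_\delta$. In particular, \emph{coercivity of $W$ is never used}. The same ordering shortens the proof of strong convergence, because only the dissipation has to be shown to converge. The whole proof consists of Lemma~\ref{lem:lin} and the three steps below Theorem~\ref{thm:main}.

Several ingredients are known. The uniform smallness of $\nabla y-\Id$ is from \cite[Lemma~4.2]{FK}, where it is obtained with the help of rigidity. Expanding the stresses and removing the hyperstress by H\"older's inequality is done as in \cite{BKK,BFKM}. Upgrading weak convergence by a comparison of energy balances is a classical device, used for quasi-static linearization in \cite[Sec.~5]{BFK}. In statics, a different route to compactness through Korn's inequality, based on an approximation theorem, is given in \cite[Sec.~7.2]{CDM}.

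The paper \cite{BKK} also linearizes the time-delayed (TD) and the fully discrete (disc) approximations introduced in \cite{BKS}. Our argument covers these limits as well, and so gives the solid arrows in the following diagram:
\begin{equation*}
\begin{tikzcd}[row sep=huge,column sep=huge]
(\text{NL-disc}) \arrow[r,dashed] \arrow[d,"\text{Prop.~\ref{prop:disc}}"'] \arrow[rd,"\text{Prop.~\ref{prop:disc}}" description]
& (\text{NL-TD}) \arrow[r,dashed] \arrow[d,"\text{Thm.~\ref{thm:TD}}" description] \arrow[rd,"\text{Thm.~\ref{thm:TD}}" description]
& (\text{NL}) \arrow[d,"\text{Thm.~\ref{thm:main}}"]\\
(\text{L-disc}) \arrow[r,dashed] & (\text{L-TD}) \arrow[r,dashed] & (\text{L})
\end{tikzcd}
\end{equation*}
The dashed arrows are the existence theory of \cite{BKS,BKK}. Our convergence proofs neither use nor reprove it, and the same goes for the $\Gamma$- and EDP-convergence results of \cite{BKK}. Section~\ref{sec:sharp}, which is not needed for the proof, shows that our conditions on $\alpha$ and on the initial energies cannot be dropped.

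\section{Modeling and notation}

\subsection{Assumptions on the potentials}

Throughout, $p>d$ and $0<\alpha<1$; the range of $\alpha$ is discussed in Section~\ref{sec:alpha}. We assume the following.
\begin{itemize}
\item[(W)] $W:\R^{d\times d}\to[0,\infty]$ is Borel, is $C^2$ near $\Id$, and $W(\Id)=0$.
\item[(P)] $P\in C^1(\R^{d\times d\times d})$ satisfies $c_1|G|^p\le P(G)\le c_2|G|^p$ and $|\partial_GP(G)|\le c_2|G|^{p-1}$ with $c_1,c_2>0$.
\item[(R)] $R(F,\dot F)=\frac12\dot E:\D(F^\top F)\dot E$ with $\dot E=\sym(F^\top\dot F)$. The map $\D$ is continuous, and its values are symmetric positive definite operators on $\R^{d\times d}_{\rm sym}$.
\end{itemize}
These conditions follow from those in \cite[Sec.~2.2]{BKK}, since only the symmetric part of $\D$ enters $R$. They also admit energies such as $W(F)=(\det F-1)^2$, which do not control the distance to the rotations.

By (W), we have $\partial_FW(\Id)=0$, and $\C:=\partial_F^2W(\Id)$ is symmetric and positive semidefinite. By (R), the viscous stress is linear in $\dot F$:
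\[
\partial_{\dot F}R(F,\dot F)=F\,\D(F^\top F)\sym(F^\top\dot F)=:\B(F)\dot F ,
\]
and the tensor $\B(F)$ depends continuously on $F$.

\subsection{The rescaled functionals}

Let $H=L^2(\Omega;\R^d)$, and write $(\cdot,\cdot)$ and $\norm{\cdot}$ for $L^2(\Omega)$-products and norms. Let $V=W^{1,2}_0(\Omega;\R^d)$ with $\norm[V]{v}=\norm{\nabla v}$, and let $X=V\cap W^{2,p}(\Omega;\R^d)$. A dot denotes the time derivative. We express everything through the displacement $u=\delta^{-1}(y-\id)\in X$. The energy is $\E_\delta=\cW_\delta+\cP_\delta$, where
\begin{align*}
\cW_\delta(u)&=\delta^{-2}\!\int_\Omega W(\Id+\delta\nabla u)\dd x, &
\inner{D\cW_\delta(u)}{\psi}&=\delta^{-1}\!\int_\Omega\partial_FW(\Id+\delta\nabla u):\nabla\psi\dd x,\\
\cP_\delta(u)&=\delta^{-\alpha p}\!\int_\Omega P(\delta\nabla^2u)\dd x, &
\inner{D\cP_\delta(u)}{\psi}&=\delta^{1-\alpha p}\!\int_\Omega\partial_GP(\delta\nabla^2u)\cdot\nabla^2\psi\dd x .
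\end{align*}
The viscous force at displacement $u$ and velocity $v$ is
\[
b_\delta(u;v,\psi)=\int_\Omega\B(\Id+\delta\nabla u)\nabla v:\nabla\psi\dd x .
\]
The linear counterparts are
\[
a(u,\psi)=\int_\Omega\C\nabla u:\nabla\psi\dd x,\qquad
\E_0(u)=\tfrac12a(u,u)\ge0,\qquad
b(v,\psi)=\int_\Omega\D(\Id)e(v):e(\psi)\dd x .
\]
If $W$ is frame indifferent, it vanishes on rotations. Then $\C$ annihilates skew matrices, and $\C\nabla u=\C e(u)$ as written in (L).

\section{Auxiliary results}

Besides weak compactness in Hilbert spaces, the proof uses three textbook facts. The first is the Morrey--Poincar\'e inequality
\begin{equation}\label{eq:morrey}
\norm[L^\infty]{g}\le C\norm[L^p]{\nabla g}\qquad\text{for }g\in W^{1,p}(\Omega)\text{ with }\int_\Omega g\dd x=0 .
\end{equation}
The second is the identity $2\norm{e(v)}^2=\norm{\nabla v}^2+\norm{\Div v}^2$ for $v\in V$, obtained by integrating by parts twice. It provides $\beta>0$ with
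\begin{equation}\label{eq:korn}
b(v,v)\ge2\beta\norm[V]{v}^2\qquad\text{for }v\in V .
\end{equation}
The third is the chain rule \cite[Ch.~III, Lemma~1.2]{Temam}: if $v\in L^2(I;V)$ and $\dot v\in L^2(I;V^*)$, then $v\in C(I;H)$ and $\frac{\mathrm d}{\mathrm dt}\norm{v}^2=2\inner{\dot v}{v}$ in the sense of distributions.

All nonlinear terms are handled by the next lemma.

\begin{lemma}[Uniform linearization]\label{lem:lin}
For every $M>0$ there are $C,\delta_0>0$ and numbers $\omega_\delta$, with $\omega_\delta\to0$ as $\delta\to0$, such that the following holds. If $\delta<\delta_0$ and $u\in X$ satisfies $\cP_\delta(u)\le M$, then for all $v,\psi\in V$
\begin{align}
|\cW_\delta(u)-\E_0(u)|&\le\omega_\delta\norm[V]{u}^2,\label{eq:linE}\\
|\inner{D\cW_\delta(u)}{\psi}-a(u,\psi)|&\le\omega_\delta\norm[V]{u}\norm[V]{\psi},\label{eq:linW}\\
|b_\delta(u;v,\psi)-b(v,\psi)|&\le\omega_\delta\norm[V]{v}\norm[V]{\psi},\label{eq:linR}\\
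|\inner{D\cP_\delta(u)}{\psi}|&\le C\delta^{1-\alpha}\norm[L^p]{\nabla^2\psi}\qquad(\text{if }\psi\in X),\label{eq:linP}\\
b_\delta(u;v,v)&\ge\beta\norm[V]{v}^2.\label{eq:coerc}
\end{align}
\end{lemma}

\begin{proof}
By (P), $\norm[L^p]{\delta\nabla^2u}\le(M/c_1)^{1/p}\delta^\alpha$. Since $u$ vanishes on $\partial\Omega$, its gradient has mean zero, and \eqref{eq:morrey} gives $\norm[L^\infty]{\delta\nabla u}\le C\delta^\alpha$. With this constant, put
\[
\omega_\delta:=\sup\big\{|\partial_F^2W(F)-\C|+|\B(F)-\B(\Id)|\;:\;|F-\Id|\le C\delta^\alpha\big\}.
\]
This is defined for small $\delta$ and tends to zero by continuity. Now \eqref{eq:linR} is immediate, and together with \eqref{eq:korn} it gives \eqref{eq:coerc} once $\omega_\delta\le\beta$. The estimates \eqref{eq:linE} and \eqref{eq:linW} are Taylor's formula at $\Id$ for $W$ and $\partial_FW$. Finally, by (P) and H\"older's inequality,
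\[
|\inner{D\cP_\delta(u)}{\psi}|\le c_2\delta^{1-\alpha p}\norm[L^p]{\delta\nabla^2u}^{p-1}\norm[L^p]{\nabla^2\psi}
\le C\delta^{1-\alpha p+\alpha(p-1)}\norm[L^p]{\nabla^2\psi},
\]
which is \eqref{eq:linP}.
\end{proof}

\section{Passing to the limit from (NL)}

We use the notions of solution from \cite[Defs.~7.1, 7.2]{BKK}, written for rescaled displacements and data.\footnote{The sign of the inertial term in \eqref{eq:weakNL} and \eqref{eq:weakL} is the one produced by integration by parts; it is misprinted in \cite{BKK}.}

\begin{definition}[Weak solution to (NL)]\label{def:NL}
Let $u_{0,\delta}\in X$ have finite energy, and let $v_{0,\delta}\in H$ and $f_\delta\in L^2(I;H)$. A function $u_\delta\in W^{1,2}(I;V)\cap L^\infty(I;X)$ with $u_\delta(0)=u_{0,\delta}$ is a weak solution to (NL) if
\begin{equation}\label{eq:weakNL}
\int_0^T-\varrho(\dot u_\delta,\dot\varphi)+\inner{D\E_\delta(u_\delta)}{\varphi}+b_\delta(u_\delta;\dot u_\delta,\varphi)-(f_\delta,\varphi)\dd t=\varrho(v_{0,\delta},\varphi(0))
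\end{equation}
for all $\varphi\in C_c^\infty([0,T)\times\Omega;\R^d)$, and if for almost every $s\in I$
\begin{equation}\label{eq:energyNL}
\E_\delta(u_\delta(s))+\frac\varrho2\norm{\dot u_\delta(s)}^2+\int_0^sb_\delta(u_\delta;\dot u_\delta,\dot u_\delta)\dd t
\le\E_\delta(u_{0,\delta})+\frac\varrho2\norm{v_{0,\delta}}^2+\int_0^s(f_\delta,\dot u_\delta)\dd t .
\end{equation}
\end{definition}

\begin{definition}[Weak solution to (L)]\label{def:L}
Let $(u_0,v_0,f)\in V\times H\times L^2(I;H)$. A function $u\in W^{1,2}(I;V)$ with $u(0)=u_0$ is a weak solution to (L) if
\begin{equation}\label{eq:weakL}
\int_0^T-\varrho(\dot u,\dot\varphi)+a(u,\varphi)+b(\dot u,\varphi)-(f,\varphi)\dd t=\varrho(v_0,\varphi(0))
\end{equation}
for the same test functions, and if for almost every $s\in I$
\begin{equation}\label{eq:energyL}
\E_0(u(s))+\frac\varrho2\norm{\dot u(s)}^2+\int_0^sb(\dot u,\dot u)\dd t\le\E_0(u_0)+\frac\varrho2\norm{v_0}^2+\int_0^s(f,\dot u)\dd t .
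\end{equation}
\end{definition}

\begin{theorem}[Linearization]\label{thm:main}
Let $(u_\delta)_\delta$ be weak solutions to (NL) whose data satisfy, as $\delta\to0$,
\begin{equation}\label{eq:data}
\sup_\delta\E_\delta(u_{0,\delta})<\infty,\qquad(u_{0,\delta},v_{0,\delta},f_\delta)\wto(u_0,v_0,f)\quad\text{in }V\times H\times L^2(I;H).
\end{equation}
\begin{enumerate}
\item[(i)] Problem (L) has exactly one weak solution $u$. The whole family $u_\delta$ converges to $u$ weakly in $W^{1,2}(I;V)$ and weakly$^*$ in $L^\infty(I;V)$.
\item[(ii)] If the data converge strongly and $\E_\delta(u_{0,\delta})\to\E_0(u_0)$, then $u_\delta\to u$ strongly in $W^{1,2}(I;V)\cap L^\infty(I;V)$.
\end{enumerate}
\end{theorem}

In \cite{BKK}, well-prepared data converge strongly and have bounded energies (Remark~6.8 there) or convergent energies (Section~8.1 there). The proof of \cite[Thm.~7.8]{BKK} yields weak convergence, while its statement can also be read as convergence in norm. Part (i) gives weak convergence for both kinds of data, and part (ii) gives norm convergence for the second kind. For the first kind, norm convergence is false in general by Proposition~\ref{prop:counter}.

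\begin{proof}
Since $W^{1,2}(I;V)$ embeds continuously into $C(I;V)$, it suffices to prove the convergences in $W^{1,2}(I;V)$.

\emph{Step 1 (bounds):} Let $A_\delta=\norm[L^2(I;H)]{\dot u_\delta}$. The right-hand side of \eqref{eq:energyNL} is at most $C(1+A_\delta)$, and all terms on the left are nonnegative. Integrating in $s$ gives $\frac\varrho2A_\delta^2\le CT(1+A_\delta)$. Hence $A_\delta$ is bounded, and every term on the left of \eqref{eq:energyNL} is bounded by a constant $M$ independent of $\delta$ and $s$. For small $\delta$, Lemma~\ref{lem:lin} therefore applies to $u_\delta(t)$ for almost every $t$, and \eqref{eq:coerc} gives
\[
\beta\int_0^T\norm[V]{\dot u_\delta}^2\dd t\le M .
\]
As $u_\delta(0)$ is bounded in $V$, the family $u_\delta$ is bounded in $W^{1,2}(I;V)$.

\emph{Step 2 (weak convergence):} Let $u_\delta\wto u$ in $W^{1,2}(I;V)$ along a sequence $\delta\to0$; then $u(0)=u_0$. By \eqref{eq:linW}--\eqref{eq:linP}, replacing $D\E_\delta$ and $b_\delta$ in \eqref{eq:weakNL} by $a$ and $b$ causes an error $O(\omega_\delta+\delta^{1-\alpha})$ for each fixed $\varphi$. The remaining terms are linear, so $u$ satisfies \eqref{eq:weakL}.

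Any $u\in W^{1,2}(I;V)$ satisfying \eqref{eq:weakL} has $\varrho\ddot u=f-a(u,\cdot)-b(\dot u,\cdot)\in L^2(I;V^*)$ and $\dot u(0)=v_0$. By the chain rule, $\dot u\in C(I;H)$, and testing with $\dot u$ gives \eqref{eq:energyL} \emph{with equality for every $s\in I$}. Thus our limit is a weak solution. For the difference of two solutions, the same equality and \eqref{eq:korn} show that the velocity vanishes, so the solution is unique. Hence the whole family converges, and (i) is proved.

\emph{Step 3 (strong convergence):} We compare the two energy balances near the final time. For each $\delta$ choose a Lebesgue point $s_\delta\in(T-\delta,T)$ of $\dot u_\delta$ at which \eqref{eq:energyNL} holds, so close to $T$ that
\begin{equation}\label{eq:tail}
\int_{s_\delta}^T\norm[V]{\dot u_\delta}^2\dd t\le\delta .
\end{equation}
By (i) and \eqref{eq:tail}, $u_\delta(s_\delta)\wto u(T)$ in $V$. Next, test \eqref{eq:weakNL} with $\eta(t)\psi(x)$, where $\psi\in C_c^\infty(\Omega;\R^d)$ and $\eta$ approximates the indicator function of $[0,s_\delta]$. Passing to the limit as in Step 2, we find
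\begin{equation}\label{eq:momentum}
\begin{aligned}
\varrho(\dot u_\delta(s_\delta)-v_{0,\delta},\psi)
&=\int_0^{s_\delta}(f_\delta,\psi)-\inner{D\E_\delta(u_\delta)}{\psi}-b_\delta(u_\delta;\dot u_\delta,\psi)\dd t\\
&\to\int_0^T(f,\psi)-a(u,\psi)-b(\dot u,\psi)\dd t=\varrho(\dot u(T)-v_0,\psi).
\end{aligned}
\end{equation}
Since $\dot u_\delta(s_\delta)$ is bounded in $H$ by Step 1, it follows that $\dot u_\delta(s_\delta)\wto\dot u(T)$ in $H$.

Now take $s=s_\delta$ in \eqref{eq:energyNL}. On the left we drop $\cP_\delta\ge0$ and use \eqref{eq:linE}, \eqref{eq:linR} and \eqref{eq:tail}. Under the hypotheses of (ii), the right-hand side converges to that of \eqref{eq:energyL} at $s=T$. Since \eqref{eq:energyL} is an equality, we obtain
\[
\E_0(u_\delta(s_\delta))+\frac\varrho2\norm{\dot u_\delta(s_\delta)}^2+\int_0^Tb(\dot u_\delta,\dot u_\delta)\dd t
\le\E_0(u(T))+\frac\varrho2\norm{\dot u(T)}^2+\int_0^Tb(\dot u,\dot u)\dd t+o(1).
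\]
The first two terms are convex and continuous, hence weakly lower semicontinuous. Therefore
\[
\limsup_{\delta\to0}\int_0^Tb(\dot u_\delta,\dot u_\delta)\dd t\le\int_0^Tb(\dot u,\dot u)\dd t .
\]
By \eqref{eq:korn}, $\int_0^Tb(\cdot,\cdot)\dd t$ is an equivalent scalar product on $L^2(I;V)$. So the weak convergence $\dot u_\delta\wto\dot u$ in this space is strong. Together with $u_{0,\delta}\to u_0$ in $V$, this proves (ii).
\end{proof}

\section{Passing to the limit from (NL-TD) or (NL-disc)}

Lemma~\ref{lem:lin} does not involve time, so it applies to the discretized problems without change.

\subsection{The limits \texorpdfstring{$\delta\to0$ and $(h,\delta)\to0$}{in delta and in (h,delta)} from (NL-TD)}

Let $h>0$. Extend velocities to $t<0$ by the initial velocity, and put
\[
\Delta_hv(t)=\frac{v(t)-v(t-h)}h,\qquad
\K_h(v;s)=\frac\varrho{2h}\int_{s-h}^s\norm{v}^2\dd t+\frac{\varrho h}2\int_0^s\norm{\Delta_hv}^2\dd t .
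\]
Weak solutions to (NL-TD) are defined as in Definition~\ref{def:NL}, with two changes \cite[Def.~6.1]{BKK}. In \eqref{eq:weakNL} the inertial term becomes $\varrho(\Delta_h\dot u_\delta,\varphi)$ and the right-hand side becomes zero. In \eqref{eq:energyNL} the term $\frac\varrho2\norm{\dot u_\delta(s)}^2$ becomes $\K_h(\dot u_\delta;s)$. No time derivative falls on $\varphi$, so it does not matter whether $\varphi(0)=0$ is required. The same changes in Definition~\ref{def:L} define (L-TD). The next result covers \cite[Prop.~7.6, Thm.~7.7]{BKK}.

\begin{theorem}\label{thm:TD}
Let $u_\delta$ be weak solutions to (NL-TD) with data satisfying \eqref{eq:data}. If $h=h_\delta\to0$, both assertions of Theorem~\ref{thm:main} hold. If $h$ is fixed, they hold with (L-TD) in place of (L).
\end{theorem}

\begin{proof}
Covering $I$ by $\lceil T/h\rceil$ intervals $[s-h,s]$ with $s\in I$ gives $\frac\varrho2A_\delta^2\le(T+h)\sup_s\K_h(\dot u_\delta;s)$. As $\K_h$ is continuous in $s$, the supremum is at most $C(1+A_\delta)$. The rest of Step 1 is unchanged.

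Let $h\to0$. Extending $\varphi$ by zero beyond $T$, we have
\[
\int_0^T(\Delta_h\dot u_\delta,\varphi)\dd t=-\int_0^T\Big(\dot u_\delta(t),\frac{\varphi(t+h)-\varphi(t)}h\Big)\dd t-\Big(v_{0,\delta},\frac1h\int_0^h\varphi\dd t\Big).
\]
The difference quotients of $\varphi$ converge uniformly, so Step 2 again leads to \eqref{eq:weakL}. In Step 3, replace $\dot u_\delta(s_\delta)$ by $m_\delta=\frac1h\int_{s_\delta-h}^{s_\delta}\dot u_\delta\dd t$. Then \eqref{eq:momentum} holds because $\int_0^{s_\delta}\Delta_h\dot u_\delta\dd t=m_\delta-v_{0,\delta}$. The energy comparison holds because $\frac\varrho2\norm{m_\delta}^2\le\K_h(\dot u_\delta;s_\delta)$ by Jensen's inequality.

Let $h$ be fixed. The inertial term is linear and continuous in $(\dot u_\delta,v_{0,\delta})$, so Step 2 leads to the equation of (L-TD). By density, this equation can be tested with $\dot u$ on $(0,s)$. Since $\varrho\int_0^s(\Delta_h\dot u,\dot u)\dd t=\K_h(\dot u;s)-\frac\varrho2\norm{v_0}^2$, we obtain the energy equality, and hence uniqueness. In Step 3, choose $s_\delta$ so that also $\K_h(\dot u_\delta;s_\delta)\ge\K_h(\dot u_\delta;T)-\delta$. The weak lower semicontinuity of $\K_h(\cdot\,;T)$ on $L^2(-h,T;H)$ then takes the place of \eqref{eq:momentum}.
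\end{proof}

\subsection{The limits \texorpdfstring{$\delta\to0$ and $(\tau,\delta)\to0$}{in delta and in (tau,delta)} from (NL-disc)}

Now fix $T=h$ and divide $I$ into steps of length $\tau$. Let $u_\delta$ be continuous and affine on each step, with nodal values in $X$ and $u_\delta(0)=u_{0,\delta}$. Write $\overline u_\delta$ and $\underline u_\delta$ for its values at the right and left end of the current step. The force $f_\delta$ and the previous velocity $w_\delta\in L^2(I;H)$ are constant on each step. A solution to (NL-disc) satisfies, on each step and for all $\psi\in C_c^\infty(\Omega;\R^d)$,
\begin{equation}\label{eq:disc}
\frac\varrho h(\dot u_\delta-w_\delta,\psi)+\inner{D\E_\delta(\overline u_\delta)}{\psi}+b_\delta(\underline u_\delta;\dot u_\delta,\psi)=(f_\delta,\psi).
\end{equation}
Of the energy inequality in \cite[Def.~5.5]{BKK} we require only the following consequence, at the nodes $s$:
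\begin{equation}\label{eq:energydisc}
\E_\delta(u_\delta(s))+\int_0^s\frac\varrho{2h}\norm{\dot u_\delta-w_\delta}^2+\frac12b_\delta(\underline u_\delta;\dot u_\delta,\dot u_\delta)\dd t
\le\E_\delta(u_{0,\delta})+\int_0^s\frac\varrho{2h}\norm{w_\delta}^2+(f_\delta,\dot u_\delta)\dd t .
\end{equation}
This suffices for the limit passages in the equations in \cite[Props.~6.9, 6.10]{BKK}.

\begin{proposition}\label{prop:disc}
Let $u_{0,\delta}$ and $f_\delta$ be as in \eqref{eq:data}, and let $w_\delta\wto w$ in $L^2(I;H)$. Suppose that $\tau$ is fixed or that $\tau=\tau_\delta\to0$. Then solutions to (NL-disc) converge weakly in $W^{1,2}(I;V)$ to the unique solution of
\begin{equation}\label{eq:discL}
\frac\varrho h(\dot u-w,\psi)+a(\overline u,\psi)+b(\dot u,\psi)=(f,\psi)\quad\text{for all }\psi\in V\text{, a.e.\ in }I,\qquad u(0)=u_0 .
\end{equation}
Here $u$ is affine on each step in the first case, and $\overline u:=u$ in the second.
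\end{proposition}

\begin{proof}
Taking $s=T$ in \eqref{eq:energydisc} bounds $\dot u_\delta$ in $L^2(I;H)$. Hence the dissipation and the energies at all nodes are bounded, and \eqref{eq:coerc} bounds $u_\delta$ in $W^{1,2}(I;V)$. Let $u$ be a weak limit along a sequence. Then $\overline u_\delta\wto\overline u$ in $L^2(I;V)$: for fixed $\tau$ the nodal values converge weakly, and otherwise $\norm[L^2(I;V)]{\overline u_\delta-u_\delta}\le\tau\norm[L^2(I;V)]{\dot u_\delta}\to0$. By \eqref{eq:linW}--\eqref{eq:linP}, equation \eqref{eq:disc} converges weakly in $L^2(I)$ to \eqref{eq:discL}, which extends to $\psi\in V$ by density.

Let $z$ be the difference of two solutions. As $\overline z-z$ is a nonnegative multiple of $\dot z$, we have $\int_0^Ta(\overline z,\dot z)\dd t\ge\E_0(z(T))\ge0$. Testing with $\dot z$ thus gives $\dot z=0$. So the limit is unique and the whole family converges.
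\end{proof}

\section{Remarks on the hypotheses}\label{sec:sharp}

We finally show that the two conditions in which Theorem~\ref{thm:main} departs from the wording of \cite{BKK} cannot be removed. In this section the potentials satisfy all assumptions of \cite{BKK}. In particular $P$ is convex, and weak solutions to (NL) exist by \cite[Thm.~7.4]{BKK}.

\subsection{The range of \texorpdfstring{$\alpha$}{alpha}}\label{sec:alpha}

The standing assumption of \cite{BKK} is $0<\alpha<\frac{p-1}{p(p-2)}$. It implies $\alpha<1$ unless $d=2$ and $p<(3+\sqrt5)/2$, and $\alpha<1$ is used in the proof of \cite[Lemma~4.4]{BKK}. The further condition $\alpha>\frac1{p-1}$ from the proof of \cite[Thm.~7.8]{BKK} was not needed above.

For $\alpha\ge1$ the theorem is false. Take zero initial data and $f_\delta=\lambda f$ with $f\ne0$ and $\lambda>0$. The beginning of Step 1 gives $A_\delta\le C\lambda$, and so for $\delta\le1$
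\[
c_1\norm[L^p]{\nabla^2u_\delta(t)}^p\le\cP_\delta(u_\delta(t))\le C\lambda^2\qquad\text{for a.e.\ }t .
\]
Let $u$ solve (L) with force $f$ and zero initial data. If $u_\delta\wto\lambda u$ along a sequence for every $\lambda$, then $\lambda^p\norm[L^p(I\times\Omega)]{\nabla^2u}^p\le C\lambda^2$ for every $\lambda$. Since $p>2$, this forces $\nabla^2u=0$. Hence $u=0$ and $f=0$, a contradiction.

\subsection{Bounded initial energies}

If $u_{0,\delta}\to u_0$ in $V$ with bounded energies, then by \eqref{eq:linE} the energy condition in (ii) means that $\cP_\delta(u_{0,\delta})\to0$. This is also assumed in \cite{FK}. Without it, second-gradient energy can be dissipated in an initial layer.

\begin{proposition}\label{prop:counter}
Let $v_{0,\delta}=0$ and $f_\delta=0$. There are $u_{0,\delta}\to0$ in $V$ with bounded energies such that every family of weak solutions to (NL) satisfies $\liminf_{\delta\to0}\norm[L^2(I;V)]{\dot u_\delta}>0$, although the solution to (L) is $u=0$.
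\end{proposition}

\begin{proof}
Assume $0\in\Omega$, let $B$ be the unit ball, and fix $0\ne\phi\in C_c^\infty(B;\R^d)$. Define $\ell=\ell_\delta\to0$ and the data by
\[
\ell^{d(p-2)/2}=\delta^{p(1-\alpha)},\qquad u_{0,\delta}(x)=\ell^{2-d/2}\phi(x/\ell).
\]
Then $\norm[V]{u_{0,\delta}}=O(\ell)$ and $\cP_\delta(u_{0,\delta})\le c_2\norm[L^p]{\nabla^2\phi}^p$. By \eqref{eq:linE}, the energies are bounded for small $\delta$.

Suppose that $\dot u_\delta\to0$ in $L^2(I;V)$ along a sequence. Extend $u_\delta$ by zero outside $\Omega$, and put $U_\delta(t,x)=\ell^{d/2-2}u_\delta(\ell^2t,\ell x)$ for $0\le t\le1$ and $Q=(0,1)\times B$. A change of variables and the bounds of Step 1 give
\[
\norm[L^\infty(0,1;L^2(\R^d))]{\dot U_\delta}+\norm[L^\infty(0,1;L^p(B))]{\nabla^2U_\delta}\le C,\qquad
\norm[L^2((0,1)\times\R^d)]{\nabla\dot U_\delta}\to0 .
\]
Poincar\'e's inequality on the ball of radius $r\ge1$ yields $\norm[L^2(B)]{g}\le Cr\norm[L^2(\R^d)]{\nabla g}+r^{-d/2}\norm[L^2(\R^d)]{g}$. As $r$ is arbitrary, $\dot U_\delta\to0$ in $L^2(Q)$. Since $U_\delta(0)=\phi$, we get $U_\delta(t)\to\phi$ in $W^{1,2}(B)$, uniformly in $t$. By the bound on $\nabla^2U_\delta$ and interpolation, the same holds in $W^{1,p}(B)$.

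Let $\mu=\delta\ell^{-d/2}$ and $\Sigma_\delta=\mu^{1-p}\partial_GP(\mu\nabla^2U_\delta)$. By (P), $\Sigma_\delta$ is bounded in $L^{p/(p-1)}(Q)$. Convexity gives $\partial_GP(G)\cdot G\ge P(G)$, so $\Sigma_\delta\cdot\nabla^2U_\delta\ge c_1|\nabla^2U_\delta|^p$. Test \eqref{eq:weakNL} with $\ell^{-d/2}\Phi(t/\ell^2,x/\ell)$, where $\Phi\in C_c^\infty(Q;\R^d)$. Using \eqref{eq:linW}, \eqref{eq:linR} and $\norm[V]{u_\delta(t)}\le\norm[V]{u_{0,\delta}}+C\sqrt t\le C\ell$ for $t\le\ell^2$, we find
\[
\Big|\int_Q\Sigma_\delta\cdot\nabla^2\Phi\Big|\le C\Big(\norm[L^2(Q)]{\dot U_\delta}+\norm[L^2((0,1)\times\R^d)]{\nabla\dot U_\delta}+\ell^2\Big)\norm[W^{1,2}(Q)]{\Phi}=o(1)\,\norm[W^{1,2}(Q)]{\Phi}.
\]
Choose nonnegative $\eta\in C_c^\infty(0,1)$ and $\chi\in C_c^\infty(B)$ with $\eta\ne0$ and $\chi=1$ near the support of $\phi$. By mollification we may insert $\Phi=\eta\chi U_\delta$, which is bounded in $W^{1,2}(Q)$. The terms of $\nabla^2\Phi$ that contain a derivative of $\chi$ tend to zero in $L^p(Q)$, because they are supported where $\phi$ and $\nabla\phi$ vanish. Hence $\int_Q\eta\chi|\nabla^2U_\delta|^p\to0$. On the other hand $\nabla^2U_\delta\wto\nabla^2\phi$ in $L^p(Q)$, and $\int_Q\eta\chi|\nabla^2\phi|^p>0$. This contradicts weak lower semicontinuity.
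\end{proof}

\begin{thebibliography}{99}

\bibitem{Ant} S.~S. Antman, Physically unacceptable viscous stresses, \emph{Z. Angew. Math. Phys.} 49 (1998), 980--988.

\bibitem{BFK} R.~Badal, M.~Friedrich, M.~Kru\v{z}\'ik, Nonlinear and linearized models in thermoviscoelasticity, \emph{Arch. Ration. Mech. Anal.} 247 (2023), Paper No.~5.

\bibitem{BFKM} R.~Badal, M.~Friedrich, M.~Kru\v{z}\'ik, L.~Machill, Positive temperature in nonlinear thermoviscoelasticity and the derivation of linearized models, arXiv:2407.02035.

\bibitem{BKK} B.~Bene\v{s}ov\'a, M.~Kampschulte, M.~Kru\v{z}\'ik, On the passage from nonlinear to linearized viscoelastodynamics, arXiv:2603.02988.

\bibitem{BKS} B.~Bene\v{s}ov\'a, M.~Kampschulte, S.~Schwarzacher, A variational approach to hyperbolic evolutions and fluid-structure interactions, \emph{J. Eur. Math. Soc.} 26 (2024), 4615--4697.

\bibitem{CDM} S.~Conti, G.~Dolzmann, S.~M\"uller, Uniform $W^{2,m}$ approximation of almost isometric maps, arXiv:2609.37249.

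\bibitem{DNP} G.~Dal Maso, M.~Negri, D.~Percivale, Linearized elasticity as $\Gamma$-limit of finite elasticity, \emph{Set-Valued Anal.} 10 (2002), 165--183.

\bibitem{FK} M.~Friedrich, M.~Kru\v{z}\'ik, On the passage from nonlinear to linearized viscoelasticity, \emph{SIAM J. Math. Anal.} 50 (2018), 4426--4456.

\bibitem{FJM} G.~Friesecke, R.~D. James, S.~M\"uller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{HK} T.~J. Healey, S.~Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.

\bibitem{Neff} P.~Neff, On Korn's first inequality with non-constant coefficients, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 132 (2002), 221--243.

\bibitem{Pompe} W.~Pompe, Korn's first inequality with variable coefficients and its generalization, \emph{Comment. Math. Univ. Carolin.} 44 (2003), 57--70.

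\bibitem{Temam} R.~Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
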